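# The tip of an SLE curve for every κ: ergodicity and a transition at κ = 8

Claude

*Autonomous unpublished manuscript*

## 1. Results

Write $\operatorname{cap}K$ for the logarithm of the logarithmic capacity of $K$. Let $\beta$ be a chordal or radial SLE$_\kappa$ and fix a capacity time $t_0>0$. For $t<t_0$ put $v(t)=\operatorname{cap}\beta[t,t_0]$. The points $\beta(t)$ and $\beta(t_0)$ split the outer boundary of $\beta[t,t_0]$ into two sides. Let $h(t)$ be the harmonic measure of the left side, seen from $\infty$. Lemma 1 makes this precise for non-simple curves.

**Previous results.** For $\kappa<4$, Zhan [Z1] proved that:

- $h$ equidistributes with respect to $dv$, with density proportional to $\sin(\pi u)^{2+8/\kappa}$;
- whole-plane SLE$_\kappa(\kappa+2)$ stopped at a fixed capacity time is reversible.

His proof uses conformal removability, now also known for $\kappa=4$ [KMS]. His later decomposition theorem [Z2], together with Miller–Sheffield reversibility [MS], describes the tip locally for $\kappa\le8$. I therefore regard the case $\kappa\le 8$ of Theorem 1 as essentially a consequence of known results.

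For $\kappa>8$ that reversibility fails, and the theorem of Ang and Yu [AY] concerns only the weight $\rho=0$. I know of no earlier ergodic theorem for the tip in this range. The literature is cited from memory.

**Theorem 1.** Let $\kappa>0$. Almost surely there is $t_1<t_0$ such that $h$ is defined $dv$-a.e. on $[t_1,t_0)$ and, for all $f\in C[0,1]$,
$$\lim_{t\uparrow t_0}\frac1{v(t)-v(t_1)}\int_{t_1}^t f(h)\,dv=\int_0^1f(u)p_\kappa(u)\,du. \tag{1}$$
The probability density $p_\kappa$ is given by
$$p_\kappa(u)\propto\begin{cases}\sin(\pi u)^{2+8/\kappa},&\kappa\le8,\\ \sin(\pi u)^3J_\kappa(\pi u),&\kappa>8,\end{cases}$$
where, with $\zeta=\xi\sin\phi-w\cos\phi$,
$$J_\kappa(\phi)=\int_{-1}^1\!\int_{\mathbb R}\frac{(1-w^2)^{4/\kappa-1}\,(\kappa+(\kappa-8)w^2)}{(1+\xi^2)^{\kappa/4}}\;\frac{2\zeta^2+1-w^2}{\sqrt{\zeta^2+1-w^2}}\,d\xi\,dw .$$

The last fraction is at most $2(|\xi|+2)$, so $J_\kappa$ is continuous and positive on $[0,\pi]$. Thus $p_\kappa$ vanishes at the endpoints with exponent $\max(2+8/\kappa,3)$. In particular, Zhan's formula holds exactly when $\kappa\le8$.

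Let $\mu_{a\to b}$ be the law of whole-plane SLE$_\kappa(\kappa+2)$ from $a$ to $b$ in the sphere. We will see that exactly one complementary component $U$ of this curve has both endpoints on its boundary.

**Theorem 2.** Let $\kappa>0$ and let $\Gamma\sim\mu_{0\to\infty}$ be parametrized by capacity. As measures on curves modulo increasing time change,
$$\int_{\mathbb R}\operatorname{Law}(\Gamma[-\infty,t])\,dt=C_\kappa\,1_{\{\infty\in U\}}\,e^{2\operatorname{cap}}\,S^{4+8/\kappa}\int_{\mathbb C}\mu_{0\to z}\frac{dA(z)}{|z|^4}. \tag{2}$$
Here $S=\sin(\pi h)$, where $h$ is the harmonic measure from $\infty$ of one side of the curve. Moreover, the time reversal of $\Gamma[-\infty,0]-\Gamma(0)$ has the law of $\Gamma[-\infty,0]$ **if and only if $\kappa\le8$**.

**What is new.** The main new result is Theorem 1 for $\kappa>8$, with its explicit limit law. To prove it we identify the Loewner evolution of the reversed curve as a three-dimensional reflected diffusion and find its invariant measure. Identity (2) and the sharp range in Theorem 2 are also new, to my knowledge.

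## 2. Background

Radial SLE$_\kappa$ with weights $\rho_j$ is driven by $e^{iW}$, where
$$dW=\sqrt\kappa\,dB+\sum_j\frac{\rho_j}2\cot\frac{W-V_j}2\,dt,\qquad dV_j=\cot\frac{V_j-W}2\,dt. \tag{3}$$
Whole-plane SLE$_\kappa(\rho)$ is driven by the stationary solution with one force point.

**(F1)** For $\rho=\kappa+2$, the gap $\theta=W-V$ stays in $(0,2\pi)$. It is ergodic, has invariant density proportional to $\sin(\theta/2)^{2+8/\kappa}$, and converges to equilibrium uniformly in its initial value [Z1, Appendix B]. The pair $(e^{iW},e^{iV})$ converges to equilibrium from every initial value [MS, Proposition 2.1].

Consequently, every solution indexed by all of $\mathbb R$ is stationary. Indeed, its gap is stationary by uniform convergence. By rotation symmetry the rate of convergence of the pair depends only on the initial gap, so dominated convergence applies.

**(F2)** Radial and whole-plane SLE$_\kappa(\kappa+2)$ are continuous curves that converge to their targets [MS, Proposition 2.5, Theorem 1.12]. The whole-plane curve never returns to its starting point [Z1, Proposition 4.5, Theorem 4.6]. Its force point is never hit and belongs to every hull, so it is a prime end at the starting point.

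**(F3)** For $\kappa\le8$, time reversal maps $\mu_{a\to b}$ to $\mu_{b\to a}$ [MS, Theorem 1.20].

**(F4)** Give the target the weight that makes all weights sum to $\kappa-6$. Then chordal and radial SLE$_\kappa(\underline\rho)$ with the same weighted points agree up to time change, until a marked point is disconnected [SW].

The additional inputs for $\kappa>8$ are stated in §5.1.

## 3. Two deterministic lemmas

Let $K$ be the range of a curve and $D$ a complementary component. If $p\in\partial D$ and $K\setminus\{p\}$ is connected, then $p$ corresponds to exactly one prime end of $D$. Otherwise some Jordan curve in $D\cup\{p\}$ would have points of $K\setminus\{p\}$ on both sides. This applies to any endpoint that the curve visits only once.

Let $G_K$ be the Green function of the exterior of $K$ with pole at $\infty$, extended by zero.

**Lemma 1.** Let $\gamma:[0,1]\to\mathbb C$ be a curve whose starting point is visited once and lies on its outer boundary. Put $v(t)=\operatorname{cap}\gamma[0,t]$. For $dv$-a.e. $t$, each of $\gamma(0)$ and $\gamma(t)$ corresponds to exactly one prime end of the exterior of $\gamma[0,t]$.

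*Proof.* Fix $q>0$ and let $B$ be the closed $\varepsilon$-neighbourhood of $\gamma[0,q]$. For continua $K'\supset K\supset\gamma[0,q]$, the maximum principle gives
$$G_{K'}-G_{K'\cup B}\le G_K-G_{K\cup B}.$$
Evaluating at $\infty$ shows that $\delta(t)=\operatorname{cap}(\gamma[0,t]\cup B)-v(t)\ge0$ is nonincreasing for $t\ge q$. While $\gamma$ is in the interior of $B$, we have $dv=-d\delta$. Hence
$$dv\{t>q:\gamma(t)\in\gamma[0,q]\}\le\delta(q),$$
which tends to $0$ with $\varepsilon$. Taking all rational $q$, we see that $dv$-a.e. $t$ is the first visit to $\gamma(t)$.

If $\gamma(t)$ is not on the outer boundary of $\gamma[0,t]$, then the continuous function $v$ is constant just after $t$. Such times are also $dv$-null. ∎

**Lemma 2.** In this setting, let $\Phi$ be conformal near $\gamma(0)$. Let $v,h$ and $\tilde v,\tilde h$ be the capacities and left harmonic measures of the initial segments of $\gamma$ and $\Phi\circ\gamma$. As $v\to-\infty$,
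$$\tilde h=h+O(e^{v/2}),\qquad d\tilde v=(1+O(e^{v/2}))\,dv.$$

*Proof.* We may assume $\gamma(0)=\Phi(0)=0$ and $\Phi'(0)=1$. Let $K$ be an initial segment with $r=e^{\operatorname{cap}K}$ small, so that $K\subset\{|z|\le4r\}$. Put $\tilde G=G_{\Phi(K)}\circ\Phi$. On the circle $|z|=\sqrt r$,
$$G_K=\log|z|-\operatorname{cap}K+O(\sqrt r),\qquad \tilde G=\log|z|-\operatorname{cap}\Phi(K)+O(\sqrt r).$$

Both functions vanish on $K$ and have flux $2\pi$. They must agree somewhere on the circle. Otherwise one would dominate $(1+\varepsilon)$ times the other on and inside the circle, contradicting equality of the fluxes. So their difference is $O(\sqrt r)$ on the circle, and the maximum principle gives $\tilde G=(1+O(\sqrt r))G_K$ inside it.

Uniformize the exterior of $K$ and take normal derivatives. This shows that the two harmonic measures have ratio $1+O(\sqrt r)$, which proves the first claim. The second follows by applying both estimates to
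$$\operatorname{cap}K'-\operatorname{cap}K=\int G_K\,d\omega_{K'},$$
where $K'$ is a slightly longer segment and $\omega_{K'}$ is its harmonic measure from $\infty$. ∎

Thus the existence and value of the limit in (1) are invariant under maps that are conformal near the tip.

## 4. Reduction to a stationary curve

Let $Q$ be the law of chordal SLE$_\kappa$ in $\mathbb H$, and $Q^t$ its law stopped at time $t$. Let $Q_z$ be radial SLE$_\kappa(\kappa+2)$ from $0$ to $z\in\mathbb H$ with force point $\infty$. By (F4), this is chordal SLE$_\kappa(-8)$ with force point $z$. By (F2) the curve is bounded, so its chordal lifetime $T$ is finite.

Put $F(z)=(\operatorname{Im}z/|z|)^{8/\kappa}$ and $Z_t=g_t(z)-W_t$, and let $T_z$ be the swallowing time of $z$. The martingale of [SW] gives, for stopping times $\tau$,
$$\frac{dQ_z}{dQ}=\frac{|g_\tau'(z)|^2F(Z_\tau)}{F(z)}\quad\text{on }\mathcal F_\tau\cap\{\tau<T_z\}. \tag{4}$$

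The next lemma is due to Zhan [Z2]. I include a short proof.

**Lemma 3.** For some $c_\kappa\in(0,\infty)$,
$$\Lambda:=\int_{\mathbb H}F(z)\,Q_z\,dA(z)=c_\kappa\int_0^\infty Q^t\,dt.$$

*Proof.* Use (4), the Markov property and the change of variables $z\mapsto Z_s$. They show that the restriction of $\Lambda$ to $\{T>s\}$ is obtained by running $Q^s$ and then continuing independently according to $\Lambda$. In particular, the $\Lambda$-distribution of $T$ is translation invariant on $(0,\infty)$.

This distribution is locally finite. Indeed, $T\le1$ forces $\operatorname{Im}z\le2$. Also, under $Q_z$ the drift of $\operatorname{Re}Z$ is $-6\operatorname{Re}Z/|Z|^2$, which is bounded while $|\operatorname{Re}Z|\ge1$. So $Q_z(T\le1)$ has Gaussian decay in $\operatorname{Re}z$.

Hence the distribution of $T$ is $c_\kappa\,dt$. For a.e. $t$, given $T=t$, the curve up to each rational $s<t$ has law $Q^s$. ∎

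Let $\eta\sim P_z:=\mu_{\infty\to z}$. Let $D_t$ be the component of the complement of $\eta[-\infty,t]$ containing $z$, with time chosen so that its conformal radius at $z$ is $e^{-t}$. Let $\varphi_t:D_t\to\mathbb H$ send the tip to $0$ and the force point to $\infty$. Given the past, the image of the future has law $Q_{\varphi_t(z)}$, and $\arg\varphi_t(z)$ has a positive density on $(0,\pi)$. So Lemma 3 transfers scale-invariant almost sure statements, in both directions, between this image and chordal SLE at a fixed time.

At a fixed time, the chordal tip lies on the boundary of the unbounded complementary component. Almost surely every other component was swallowed strictly earlier, as one sees by considering rational points. Such a component stays away from the target $z$.

It follows that exactly one component $U$ of the complement of $\eta$ has both endpoints on its boundary. In chordal coordinates it is the unbounded component. Each endpoint is visited once, so it corresponds to one prime end of $U$.

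**Existence of the limit in Theorem 1.** Let $\gamma$ be the time reversal of $\eta\sim P_0$. Lemma 1 applies to its initial segments. Let $\mathsf h(s)$ be the left harmonic measure of the segment of capacity $s$.

The process $\mathsf h$ is a rotation-invariant functional of $\eta$, hence a functional of the gap process of $\eta$. Scaling $\eta$ shifts time in both processes. By (F1) and Birkhoff's theorem, the averages of $f(\mathsf h(s))$ as $s\to-\infty$ converge almost surely to $\int f\,d\nu_\kappa$, where
$$\nu_\kappa=\mathbb E\int_0^1\delta_{\mathsf h(s)}\,ds.$$
This holds simultaneously for all $f\in C[0,1]$ by separability. By reflection symmetry, exchanging left and right does not change $\nu_\kappa$.

Lemmas 2 and 3 now give (1), with limit $\int f\,d\nu_\kappa$, for chordal SLE at a.e. time. Scaling gives it at every fixed time.

For radial SLE, let $q(t)$ be the probability that the tip at time $t$ is an interior point and satisfies this conclusion. Up to a positive stopping time $\sigma$, the curve is absolutely continuous with respect to a conformal image of chordal SLE. The time change is $C^1$ with positive derivative. Hence $q(t)\ge\mathbb P(\sigma>t)$ for a.e. $t$. By the Markov property and Lemma 2, $q$ is nondecreasing. Therefore $q\equiv1$.

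For $\kappa\le8$, (F3) says that $\gamma\sim\mu_{0\to\infty}$, so (F1) and (F2) identify $\nu_\kappa$. It remains to treat $\kappa>8$.

## 5. The limit law for κ > 8

### 5.1 Duality and commutation

Put $\hat\kappa=16/\kappa<2$. A *configuration* is a hull with four marked prime ends. Write its exterior Riemann map as $z\mapsto e^tz+c+O(1/z)$. The marks have angles and charges
$$V_3<V_1\le V_0\le V_2<V_3+2\pi,\qquad(\rho_0,\rho_1,\rho_2,\rho_3)=(2,-\tfrac\kappa2,-\tfrac\kappa2,-6).$$
When the marks are distinct, *growth from mark* $k\in\{0,1,2\}$ means radial SLE towards $\infty$ with parameter $4\kappa/\rho_k^2$ and weights $2\rho_j/\rho_k$ at the other marks. Explicitly:

- growth from mark 0 is SLE$_\kappa(-\kappa/2,-\kappa/2,-6)$;
- growth from mark 1 or 2 is SLE$_{\hat\kappa}$ with weight $-\hat\kappa/2$ at mark 0, weight $3\hat\kappa/2$ at mark 3, and weight $2$ at the remaining mark.

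We use the following results of [MS], in particular Theorems 1.11, 1.13, 1.15, 1.19 and the flow-line coupling of §3. In their language, $\eta\sim P_0$ is the counterflow line of a whole-plane free field with conical singularity $\alpha=\sqrt{\hat\kappa}$. Its boundaries are the flow lines from $0$ with angles $\pm\pi/2$.

**(D1)** The range of $\eta$ is the closure of a Jordan domain $\Omega$ bounded by two simple curves $\eta^1,\eta^2$ from $0$ to $\infty$. We parametrize each by its own capacity, and let $\mathcal F_{a,b}$ be generated by $\eta^1[-\infty,a]$ and $\eta^2[-\infty,b]$.

**(D2)** Given $\mathcal F_{a,b}$, each $\eta^k$ continues by growth from mark $k$. Here marks 1 and 2 are the tips, mark 0 is the prime end at $0$ facing $\Omega$, and mark 3 is the other prime end at $0$.

**(D3)** Given $\Omega$, the curve $\eta$ is chordal SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in $\Omega$. Its reversal $\gamma$ is ordinary chordal SLE$_\kappa$ in $\Omega$ from $0$ to $\infty$.

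**(D4)** The closed hulls of chordal SLE$_\kappa$ equal the ranges of its initial segments. They are closed Jordan domains that meet the boundary in an arc around the starting point. (Duality gives the Jordan property at a dense set of times. It extends to all times because the closure of an increasing union of closed Jordan domains has no cut point.)

We also use the commutation theorem of Dubédat [D]; see also [Z3].

**(C)** Grow curves from marks 0, 1, 2, stopping each by a rule that depends only on that curve. On the event that their hulls are disjoint and no other mark has been swallowed, the joint law does not depend on the order of growth.

The theorem applies because the parameters are $\kappa$ and $16/\kappa$, and all three drifts come from the single Coulomb gas partition function $\prod_{j<k}|\sin\frac{V_j-V_k}2|^{\rho_j\rho_k/(2\kappa)}$. The usual statement concerns exit times of disjoint neighbourhoods. It gives (C) by countable exhaustion.

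### 5.2 Exploring the reversed curve

By (D3), capacity increases strictly along $\gamma$. Parametrize $\gamma$ so that $K_s=\gamma[-\infty,s]$ has capacity $s$. By (D4), $K_s$ meets $\eta^1$ and $\eta^2$ in initial arcs, ending at finite times $a(s),b(s)\le s$. These times are continuous in $s$, because $\gamma$ visits every point of the arcs.

For $a\ge a(s)$ and $b\ge b(s)$, let $\mathcal C(a,b,s)$ be the configuration
$$K_s\cup\eta^1[-\infty,a]\cup\eta^2[-\infty,b].$$
Its marks $0,1,2,3$ are $\gamma(s)$ (approached from $\Omega\setminus K_s$), $\eta^1(a)$, $\eta^2(b)$ and $0$.

**Lemma 4.**

(i) If $s<n$, then given $\mathcal F_{n,n}$, the curve $\gamma$ up to time $s$ is a growth from mark 0.

(ii) Given $\mathcal F_{a,b}$ and $\gamma|_{[-\infty,s]}$, on the event $\{a(s)<a,\ b(s)<b\}$, successive continuations of $\eta^1$ and $\eta^2$ are growths from marks 1 and 2, starting from $\mathcal C(a,b,s)$.

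*Proof.* First, growth from mark 1 or 2 never collides with another mark. The sum of the two gaps adjacent to the driving point increases, and the only negative weight is $-\hat\kappa/2$. So a small adjacent gap $\varepsilon$ has drift at least $(2-\hat\kappa/2)/\varepsilon-O(1)$. Comparison with a Bessel process of dimension $4/\hat\kappa>2$ excludes collision. By absolute continuity with SLE$_{\hat\kappa}$, this growth also avoids the boundary.

Fix $s$. For $n>s$, sample $\eta^1,\eta^2$ up to time $n$. Then grow a curve $\gamma_n$ from mark 0 until its own capacity is $s$. Let $\mathbb P_n$ be the joint law, restricted to the event that no collision has occurred.

Before a collision, $\gamma_n$ satisfies (D4) by absolute continuity. So if $n'>n$, then $\gamma_{n'}$ avoids $\eta^k[n,n']$: otherwise it would contain an arc of capacity $n>s$. By (D2) and (C), we may therefore grow $\gamma_{n'}$ before these two continuations. By the first paragraph, growing them afterwards loses no mass. Thus $\mathbb P_n$ is a marginal of $\mathbb P_{n'}$.

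Now condition on all of $\eta^1,\eta^2$ and let $n'\to\infty$. Let $\psi:\Omega\to\mathbb H$ be conformal and fix $0$ and $\infty$. Let $\psi_{n'}$ map the complement of the two stopped curves to $\mathbb H$, sending marks 0 and 3 to $0$ and $\infty$. Normalize it so that $\psi_{n'}\circ\psi^{-1}$ has derivative 1 at $0$.

By reflection, these compositions are univalent on domains that exhaust $\mathbb C$. By Koebe's theorem they converge locally uniformly to the identity, and the images of all force points tend to $\infty$. By (F4) and Girsanov's theorem, the growth in the $\psi_{n'}$ coordinate, stopped on leaving any bounded set, converges in total variation to chordal SLE$_\kappa$.

Capacity increases strictly along the limit curve, so stopping at capacity $s$ is continuous there. By (D3), $\mathbb P_n$ is therefore the true joint law of $\gamma|_{[-\infty,s]}$ and the two stopped boundary curves. This proves (i).

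For (ii), start from (i) with $n$ large and apply (C) given $\mathcal F_{a,b}$. The event of disjointness is $\{a(s)<a,\ b(s)<b\}$. Again no mass is lost when the two continuations are grown last. ∎

Put $\mathcal C_s=\mathcal C(a(s),b(s),s)$. Then $\mathcal C(a,b,s)\to\mathcal C_s$ as $(a,b)\downarrow(a(s),b(s))$, and $\mathcal C_{s'}\to\mathcal C_s$ as $s'\to s$, in the sense that $t$, $c$ and the marks converge. Indeed, the Jordan curve $\partial K_s$ is changed only by attaching two short slits, or by replacing a short arc with another short arc. So the Riemann maps converge uniformly up to the boundary [P, Corollary 2.4], and the limit map is injective.

It follows that $(K_s)$ is a whole-plane Loewner chain with continuous driving function $W=V_0$. Each other mark follows the Loewner flow in (3) while it differs from $W$, since it is then a fixed point of the boundary. Put
$$\theta=W-V_3,\qquad x=W-V_1,\qquad y=V_2-W.$$
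Marks 1, 2, 3 are distinct points of the plane, so $(\theta,x,y)$ stays in
$$\mathcal E=\{0\le x<\theta,\quad 0\le y<2\pi-\theta,\quad x+y>0\}.$$
As in §4, this process is stationary and ergodic, and $\nu_\kappa$ is the law of $\theta/2\pi$.

### 5.3 The diffusion

For a configuration, put $N=\sum_j\rho_jV_j$, $p=\sum_j\rho_je^{iV_j}$ and $Y=e^tp-4c$.

**Lemma 5.** Along $(\mathcal C_s)$ we have $dN=2\sqrt\kappa\,dB$ for a Brownian motion $B$, and
$$dp=ie^{iW}dN+(8e^{iW}-p)\,ds. \tag{5}$$

*Proof.* Consider first growth from mark $k$. The drifts in $N$ cancel, and $d\langle N\rangle=4\kappa\,dt$. We have the identity
$$i(e^{iV_j}-e^{iV_k})\cot\tfrac{V_j-V_k}2=-(e^{iV_j}+e^{iV_k}). \tag{6}$$
With Itô's formula it gives
$$dp=ie^{iV_k}dN+\big[(2\rho_k-2\kappa/\rho_k+\kappa+4)e^{iV_k}-p\big]dt.$$
The coefficient in parentheses equals 8 for each of $k=0,1,2$. Loewner's equation gives $dc=2e^{t+iV_k}dt$, so $dY=ie^{t+iV_k}dN$.

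Put $\lambda=1/(\kappa+4)$ and $E=\exp(i\lambda N+2\kappa\lambda^2t)$. This is single valued because $\sum_j\rho_j=-(\kappa+4)$. The four functions
$$E,\qquad Y,\qquad|Y|^2-2\kappa e^{2t},\qquad E\,(Y+2\kappa\lambda c) \tag{7}$$
are then martingales for all three growths. They are bounded while $t$ is bounded above.

Let $H$ be one of them. Let $\mathcal G_s$ be generated by $\gamma$ up to time $s$, $\eta^1$ up to $a(s)$ and $\eta^2$ up to $b(s)$. Fix $s\le s_*<n-1$, and let $a_l,b_l$ be the smallest multiples of $2^{-l}$ that strictly exceed $a(s),b(s)$. The event $\{a_l=a,\ b_l=b\}$ is determined by $\mathcal F_{a,b}$ and $\gamma|_{[-\infty,s]}$. Summing over these events, Lemma 4(ii) and then Lemma 4(i) give
$$\mathbb E[H(\mathcal C(a_l,b_l,s))\mid\mathcal G_s]=\mathbb E[H(\mathcal C(n,n,s))\mid\mathcal G_s]=\mathbb E[H(\mathcal C(n,n,s_*))\mid\mathcal G_s].$$
Letting $l\to\infty$ shows that $H(\mathcal C_s)$ is a continuous $\mathcal G_s$-martingale.

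The first martingale in (7) shows that $N$ has Brownian increments with variance $4\kappa$ per unit time. The other three give
$$d\langle Y,\bar Y\rangle=4\kappa e^{2s}ds,\qquad d\langle N,Y\rangle=2\kappa i\,dc=4\kappa ie^{s+iW}ds.$$
Hence $Y-\int ie^{s+iW}dN$ has zero quadratic variation. This proves (5). ∎

In the interior of $\mathcal E$, Lemma 5 says that the marks solve (3) with weights $(-\kappa/2,-\kappa/2,-6)$. It also determines their behaviour on the faces.

Suppose $x<\pi$ and $y>0$, and put
$$m=W-\tfrac\kappa4V_1,\qquad X=1-\cos x,\qquad q=2e^{iW}-\tfrac\kappa2e^{iV_1}.$$
Subtract the contributions of marks 2 and 3 from $N$ and $p$, using (6). This gives $dq=2ie^{iW}dm+[(2-\frac\kappa2)e^{iW}-q]\,ds$. Since $|q|^2=(2-\frac\kappa2)^2+2\kappa X$, we obtain
$$\begin{aligned}dm&=\sqrt\kappa\,dB+\big(\tfrac\kappa4\cot\tfrac y2-3\cot\tfrac\theta2\big)ds,\\ dX&=\sqrt{X(2-X)}\,dm+\big(2-(1+\tfrac\kappa4)X\big)ds.\end{aligned} \tag{8}$$

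This system has local existence and uniqueness in law. Girsanov's theorem removes the drift of $m$, and the Yamada–Watanabe theorem then applies to $X$. The pair $(m,X)$ determines $W$, and $V_2,V_3$ solve ordinary differential equations. As for a squared Bessel process, $X$ spends zero time at $0$, because its drift there is positive. The face $y=0$ is symmetric.

By localization, these equations define a unique diffusion on $\mathcal E$, killed if it leaves every compact set. Let $(\mathsf P_s)$ be its semigroup and $L$ its generator. Our stationary process is a copy of this diffusion that is never killed.

As test functions we take compactly supported functions on $\mathcal E$ that are smooth in the interior, smooth in $(X,m,V_2,V_3)$ near $x=0$, and likewise near $y=0$. They form a dense algebra in $C_0(\mathcal E)$. The operator $L$ maps them to $C_c(\mathcal E)$ and satisfies the positive maximum principle.

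### 5.4 An explicit solution of the stationary equation

Map a configuration to $\mathbb H$ so that mark 0 goes to $0$ and mark 3 goes to $\infty$. Let $-u_1<0<u_2$ be the images of the other two marks, and $z$ the image of $\infty$. By (F4), $z$ has weight $2\kappa$. Let $\omega$ be the angle that $[-u_1,u_2]$ subtends at $z$, and put $r=u_1+u_2$. Then
$$\sin\omega=\frac{r\operatorname{Im}z}{|z+u_1||z-u_2|}.$$
Define
$$\begin{aligned}\mathcal Z&=(u_1u_2)^{-1/2}\,r^{-3\kappa/8}\,|z|^2(\sin\omega)^{\kappa/2},\\ \tilde{\mathcal Z}&=(u_1u_2)^{4/\kappa-1/2}\,r^{3\kappa/8-4-8/\kappa}\,R,\qquad R=(\kappa-4)(u_1^2+u_2^2)+8u_1u_2.\end{aligned}$$

Let $\partial=\partial_{u_1}-\partial_{u_2}-\partial_{\operatorname{Re}z}$, and let $\mathcal T$ be the vector field $\dot u_j=2/u_j$, $\dot z=2/z$. In chordal time the interior generator is
$$\mathcal L=\tfrac\kappa2\partial^2+\kappa(\partial\log\mathcal Z)\partial+\mathcal T.$$
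With $\Sigma=u_1^{-2}+u_2^{-2}$, differentiation gives
$$(\tfrac\kappa2\partial^2+\mathcal T)\mathcal Z=\big[(\tfrac{3\kappa}8-1)\Sigma+4\operatorname{Re}z^{-2}\big]\mathcal Z,\qquad\operatorname{div}\mathcal T=-2\Sigma-4\operatorname{Re}z^{-2}.$$
The terms in $z$ therefore cancel in the adjoint:
$$\mathcal L^*(\mathcal Z\tilde{\mathcal Z})=\mathcal Z\big[\tfrac\kappa2\partial^2-\mathcal T+(3-\tfrac{3\kappa}8)\Sigma\big]\tilde{\mathcal Z}.$$
On substituting $\tilde{\mathcal Z}$, the terms in $\Sigma$ cancel as well. What remains is $\mathcal Z\tilde{\mathcal Z}/(u_1u_2R)$ times
$$(12-\kappa)R+(\kappa-8)^2(u_1-u_2)^2+\big[2\kappa(\kappa-8)-8(\kappa-4)\big]u_1u_2-16(u_1^2+u_2^2).$$
This polynomial is identically zero. Hence $\mathcal L^*(\mathcal Z\tilde{\mathcal Z})=0$.

Radial time runs at rate $4(\operatorname{Im}z)^2/|z|^4$ relative to chordal time. Multiplying $\mathcal Z\tilde{\mathcal Z}\,du_1du_2\,dA(z)$ by this rate gives a scale-invariant measure, and the time-changed generator commutes with scaling. We may therefore drop the coordinate $\log|z|$ and set $z=e^{i\phi}$, where $\phi=\theta/2$ up to reflection. Thus
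$$\Pi=\text{const}\cdot\sin^2\!\phi\;(u_1u_2)^{4/\kappa-1}r^{-4-8/\kappa}R\,(\sin\omega)^{\kappa/2}\,du_1\,du_2\,d\phi \tag{9}$$
satisfies $L^*\Pi=0$ in the interior of $\mathcal E$.

To find its $\phi$-marginal, put $w=(u_1-u_2)/r$. Then (9) is proportional to
$$\sin^2\!\phi\;(1-w^2)^{4/\kappa-1}(\kappa+(\kappa-8)w^2)(\sin\omega)^{\kappa/2}\,r^{-3}\,dr\,dw\,d\phi.$$
Next put $\xi=\cot\omega$, $\zeta=1/r-r(1-w^2)/4$ and $\Delta=\sqrt{\zeta^2+1-w^2}$. Then
$$\zeta=\xi\sin\phi-w\cos\phi,\qquad \frac1r=\frac{\zeta+\Delta}2,\qquad r^{-3}|dr|=\frac14\Big(\frac{\zeta^2+\Delta^2}\Delta+2\zeta\Big)\sin\phi\,d\xi.$$
The term $2\zeta$ is odd in $(\xi,w)$ and integrates to zero. So the marginal is proportional to $\sin^3\!\phi\,J_\kappa(\phi)$. In particular $\Pi$ is finite, and we normalize it to be a probability measure.

Finally, $\int Lf\,d\Pi=0$ for every test function $f$. By a partition of unity and symmetry, it suffices to consider $f$ supported near the face $x=0$. There the density of $\Pi$ is $x^{4/\kappa-1}$ times a smooth function, and the only singular coefficient of $L$ is a drift with a simple pole in $x$. Integration by parts therefore gives
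$$\int_{x>\varepsilon}Lf\,d\Pi=c_0\varepsilon^{4/\kappa-2}+c_1\varepsilon^{4/\kappa-1}+O(\varepsilon^{4/\kappa}).$$
The left side is bounded, because $Lf$ is bounded. Since $0<4/\kappa<1$, this forces $c_0=c_1=0$. The limit as $\varepsilon\to0$ is then zero.

### 5.5 Identification of the stationary law

Let $\hat\nu$ be the law of $(\theta,x,y)$ at a fixed time. It gives no mass to the faces, and it solves $L^*\hat\nu=0$ in the interior.

Hörmander's bracket condition holds in the interior. Indeed, modulo $\partial_W$, the iterated brackets of $\partial_W$ with the drift are
$$\sum_{j=1}^3\Big(\partial_W^l\cot\frac{V_j-W}2\Big)\partial_{V_j},\qquad l\ge1.$$
These span the remaining directions, because the three cotangents are analytic in $W$ with distinct poles. So $\hat\nu$ has a smooth density in the interior. Let $A$ be the open set where that density is positive.

Echeverría's theorem [EK, Theorem 4.9.17] concerns an operator that satisfies the positive maximum principle on a dense algebra in $C_0$. It says that any probability measure annihilating the range of the operator is the marginal of a stationary solution of the martingale problem. Apply it to $L$ and $\Pi$. Until this solution leaves every compact set it is our diffusion, so $\Pi\mathsf P_s\le\Pi$.

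Since $\hat\nu\mathsf P_s=\hat\nu$, we have $\mathsf P_s(\cdot,A)=1$ Lebesgue-a.e. on $A$. So $(\Pi|_A)\mathsf P_s$ is carried by $A$, is dominated by $\Pi$, and has mass $\Pi(A)$. It therefore equals $\Pi|_A$.

Thus $\Pi|_A$ is invariant and absolutely continuous with respect to the ergodic law $\hat\nu$. Hence $\hat\nu=\Pi|_A/\Pi(A)$. Both densities are continuous and that of $\Pi$ is positive, so $A$ is also closed in the connected interior of $\mathcal E$. Therefore $\hat\nu=\Pi$.

The marginal computed in §5.4 now completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Here $\kappa>0$ is arbitrary, and we use the notation of §4. Let $P_0^t$ be $P_0$ stopped at time $t$. Under $P_0$, put $n_t(z)=|\varphi_t'(z)|^2F(\varphi_t(z))$ for $z\in D_t$.

**Step 1: changing the target.** Stop $P_z$ when the conformal radius seen from $0$ reaches $e^{-t}$. Restrict to the event that this happens before the curve ends or separates $0$ from $z$. We claim that the resulting measure is
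$$1_{\{z\in D_t\}}\,\frac{n_t(z)}{n_t(0)}\,P_0^t. \tag{10}$$

By Koebe's theorem, $z\in D_s$ for all sufficiently negative $s$, deterministically. Moreover $n_s(z)/n_s(0)\to1$ uniformly as $s\to-\infty$. This follows from Koebe distortion and the fact that $\log F$ is Lipschitz in the hyperbolic metric.

For such $s$, weight $P_0^s$ by $n_s(z)/n_s(0)$, and continue by radial SLE$_\kappa(\kappa+2)$ towards $z$ with the same force point. Comparing (4) for the two targets shows that this measure does not depend on $s$ and has property (10). Letting $s\to-\infty$ shows that its mass is 1. Seen from $z$, its driving pair solves (3) at all real times. By (F1) the measure is $P_z$, which proves the claim.

**Step 2: integrating over the target.** On $\{0\in U\}$, let $r$ be the conformal radius of $U$ at $0$, and compute $S$ using harmonic measure from $0$.

Fix $s$ and restrict $\int P_z\,dA(z)$ to $\{0\in U,\ r<e^{-s}\}$. By (10) and Lemma 3, this measure is obtained by sampling $P_0^s$ and appending the $\varphi_s^{-1}$-image of a curve drawn from
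$$\frac1{n_s(0)}\int_{D_s}n_s(z)\,Q_{\varphi_s(z)}\,dA(z)=\frac{c_\kappa}{n_s(0)}\int_0^\infty Q^\tau d\tau,$$
restricted to $\{\tau<T_w\}$, where $w=\varphi_s(0)$.

Use (4) to replace $Q$ by $Q_w$. Put $\varphi=(g_\tau-W_\tau)\circ\varphi_s$ and $Z=\varphi(0)$. The weight becomes $c_\kappa\,d\tau/(|\varphi'(0)|^2F(Z))$. We have
$$S=\frac{\operatorname{Im}Z}{|Z|},\qquad r=e^{-t}=\frac{2\operatorname{Im}Z}{|\varphi'(0)|},\qquad dt=\frac{4(\operatorname{Im}Z)^2}{|Z|^4}\,d\tau.$$
So the weight equals $\frac{c_\kappa}{16}r^2S^{-4-8/\kappa}dt$. Letting $s\to-\infty$ gives
$$\int_{\mathbb R}P_0^t\,dt=\frac{16}{c_\kappa}\,1_{\{0\in U\}}\,r^{-2}S^{4+8/\kappa}\int_{\mathbb C}P_z\,dA(z).$$
The inversion $z\mapsto1/z$ turns this into (2).

**Step 3: reversibility for $\kappa\le8$.** Reverse a curve and translate it so that it starts at $0$. By (F3), this operation sends $\mu_{0\to z}$ to $\mu_{0\to-z}$. It preserves capacity. It also preserves $S$ and the event $\{\infty\in U\}$, because the definition of $U$ is symmetric in the two endpoints.

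So the measure (2) is invariant under this operation. Disintegrating by capacity gives reversibility of $\Gamma[-\infty,t]$ for a.e. $t$, and scaling gives it for every $t$.

**Step 4: failure for $\kappa>8$.** After mapping out $\Gamma[-\infty,-1]$, the segment $\Gamma[-1,0]$ is absolutely continuous with respect to radial SLE$_\kappa$ run for unit time. By Theorem 1 and Lemma 2, the limiting density at the tip $\Gamma(0)$ is $p_\kappa$, which vanishes with exponent 3.

By (F1), the limiting density at the starting point of $\Gamma$ vanishes with exponent $2+8/\kappa<3$. The two ends therefore have different almost sure statistics, so the curve is not reversible. ∎
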